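\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bM}{{\bf M}}
\newcommand{\sH}{{\sf H}}
\newcommand{\rd}{{\rm d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

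\title{The sharp rate of convergence and expansions to all orders for reflecting uniformly stable pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pulses of width $\eps$ generated at a noncharacteristic boundary in a quasilinear hyperbolic system that satisfies the uniform Lopatinskii condition. Coulombel and Williams proved that, for a short time, the leading term of geometric optics approximates the exact solution to within $O(\eps^a)$ in $L^\infty$, with $a\le 1/(d+11)$ in $d$ space dimensions. We prove that the error is $O(\eps)$. This holds under weaker hypotheses on the data and up to any time before the leading profile forms a shock, and the rate cannot be improved. For smooth data we also construct and justify an expansion to all orders in $\eps$, allowing variable coefficients and curved phases. In that setting the previous rate was $\sqrt\eps$, and it was known only for strictly hyperbolic semilinear systems. The proofs use the classical Kreiss estimate in place of a singular pseudodifferential calculus.
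\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Pulse data of width $\eps$, prescribed on the boundary of an $N\times N$ hyperbolic system, send several pulses into the domain, one for each incoming group velocity. The formal theory of Hunter, Majda and Rosales \cite{HMR} and Majda and Artola \cite{MA} predicts that each pulse obeys its own equation of Burgers type. We determine how accurate this prediction is, show that it holds as long as the Burgers equations have smooth solutions, and find the terms that follow the leading one.

For a single pulse in free space, Alterman and Rauch \cite{AR} obtained an error $O(\eps)$, and Gu\`es and Rauch \cite{GR} built approximations of high order. The first rigorous result on pulses with several group velocities at a boundary is due to Coulombel and Williams \cite{CW1}. For quasilinear uniformly stable problems with planar phases, they proved that on some time interval independent of $\eps$ the error in $L^\infty$ is
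\begin{equation}\label{oldrate}
O\big(\eps^{1/(2M_1+5)}\big),\qquad\text{where } M_1\ge \tfrac d2+3 .
\end{equation}
Their method was carried over to weakly stable semilinear problems in \cite{CW2}, with a similar rate, and to evanescent pulses by Willig \cite{Wi}. Williams \cite{W} later treated strictly hyperbolic \emph{semilinear} systems with variable coefficients and curved phases. He obtained the rate $\sqrt\eps$, locally, in $L^\infty$ and in a conormal norm, and left open the quasilinear and the nonstrictly hyperbolic cases \cite[Remark 1.5]{W}. To our knowledge this is the best earlier rate for several pulses at a boundary. The recent paper of Wang and Williams \cite{WW} concerns grazing rays and gives convergence in $H^1$ without a rate.

This paper contributes the following.

1) For the problem of \cite{CW1} we replace \eqref{oldrate} by $O(\eps)$, and we show that this is optimal. Fewer derivatives and less decay of the data are needed.

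2) The exact solution exists, and the estimate holds, up to any time smaller than the explicit shock time of the leading profile.

3) For smooth data we obtain an expansion to all orders. It is valid for quasilinear and semilinear systems with variable coefficients, characteristics of constant multiplicity and curved phases. In particular the rate in $L^\infty$ is $O(\eps)$ in this generality.

As in \cite{CW1}, the pulses are generated by boundary data with a hyperbolic frequency. We do not treat evanescent or glancing pulses, and we state our error estimates in sup norms only.

\subsection{Exact solutions}

Write $x=(x',x_d)=(x_0,\dots,x_d)$, $t=x_0$ and $\partial'=(\partial_0,\dots,\partial_{d-1})$. Set $\Omega_T=\{x_d>0,\ t<T\}$ and $b\Omega_T=\{x'\in\R^d: t<T\}$. For $0<\eps\le1$ we study
\begin{equation}\label{pb}
\begin{split}
&\partial_tu+\sum_{j=1}^dA_j(x,\eps u)\,\partial_ju=f(x,\eps u,u)\quad\text{in }\Omega_T,\\
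&B(x',\eps u)\,u|_{x_d=0}=G\Big(x',\frac{\phi_0(x')}\eps\Big),\qquad u=0\ \text{ in }t<0,
\end{split}
\end{equation}
where $f(x,v,0)=0$ and $G$ vanishes in $t<0$. We speak of the \emph{planar case} when the coefficients do not depend on $x$, $f(v,u)$ is linear in $u$, and $\phi_0$ is affine with gradient $\beta\neq0$. This contains the problem of \cite{CW1}.

The matrix $A_d$ will be invertible. Put $A_0=I$, $\tA_j=A_d^{-1}A_j$ and $F=A_d^{-1}f$. Only small values of $v=\eps u$ matter, so we extend these functions smoothly to all $v$. The interior equation becomes $\cN_\eps(u)=0$, where
\begin{equation}\label{Neps}
\begin{split}
\cN_\eps(u)&:=\partial_du+\sum_{j<d}\tA_j(x,\eps u)\partial_ju-F(x,\eps u,u)=Lu+\Phi(x,\eps,u,\eps\partial'u),\\
L&:=\partial_d+\sum_{j<d}\tA_j(x,0)\partial_j .
\end{split}
\end{equation}
Sums over $j<d$ start at $j=0$. The function $\Phi$ is smooth up to $\eps=0$, vanishes when its last two arguments do, and satisfies
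\[
\Phi(x,0,u,{\bf p})=\sum_{j<d}\big(\rd_v\tA_j(x,0)\cdot u\big){\bf p}_j-F(x,0,u).
\]

By a \emph{solution} of \eqref{pb} we mean a function $u\in W^{1,\infty}\cap H^1(\Omega_T)$ with $|\eps u|\le\delta_0$, where $\delta_0$ is a small constant depending only on the system. There is at most one (Section \ref{construction}), and those we construct are $C^1$. In \cite{CW1} they are obtained from a singular system with an additional fast variable. Here we work in the variable $x$ alone and construct them as perturbations of approximate solutions.

\subsection{Assumptions and main results}

The following is assumed throughout.

\begin{ass}\label{structure}
The functions $A_j$, $B$, $f$ are real, $C^\infty$, and independent of $x$ outside a compact set. Moreover:

(a) For $v$ near $0$ and $\xi\in\R^d\setminus\{0\}$, the eigenvalues of $\sum_{j=1}^d\xi_jA_j(x,v)$ are real and semisimple, with multiplicities independent of $(x,v,\xi)$.

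(b) The matrix $A_d(x,0)$ is invertible and has $p\ge1$ positive eigenvalues, and $B$ is a $p\times N$ matrix.

(c) At each boundary point, the linear problem with coefficients frozen at that point and at $v=0$ satisfies the uniform Lopatinskii condition \cite[Definition 1.5]{CW1}.
\end{ass}

A covector $\zeta\in\R^d\setminus\{0\}$ is \emph{hyperbolic} at $x$ if $\tA(x,\zeta):=\sum_{j<d}\zeta_j\tA_j(x,0)$ is diagonalizable over $\R$. We then write
\[
\tA(x,\zeta)=-\sum_{k=1}^M\omega_kP_k ,
\]
with distinct \emph{roots} $\omega_k$ and spectral projectors $P_k$. We use the following standard facts, see \cite{M2} and \cite[Section 1.2]{CW1}. The roots and projectors extend to smooth functions of $(x,v,\zeta)$ near the given point, and $\partial_{\zeta_0}\omega_k\ne0$. Set
\[
\ba_k=-\nabla_\zeta\omega_k,\qquad X_k=\partial_d+\ba_k\cdot\partial',\qquad \ell_k(h)=-\rd_v\omega_k\cdot h .
\]
The root $\omega_k$ is \emph{incoming} if $\ba_{k,0}>0$, and \emph{outgoing} otherwise. Let $\cI$ be the set of incoming indices. By (c) and \cite[Lemma 1.9]{CW1}, at boundary points
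\begin{equation}\label{lop}
B_0:=B(x',0)\ \text{ is an isomorphism from }\ \bigoplus_{m\in\cI}{\rm Im}\,P_m\ \text{ onto }\R^p .
\end{equation}

\textbf{Planar phases.} In the planar case we assume that $\beta$ is hyperbolic, evaluate the objects above at $\zeta=\beta$, and put $\phi_k=\phi_0+\omega_kx_d$. The leading term of geometric optics is
\begin{equation}\label{lead}
u^0_\eps(x)=\sum_{m\in\cI}\sigma_m\Big(x,\frac{\phi_m(x)}\eps\Big),
\end{equation}
where the $\sigma_m$ solve the profile equations \eqref{profile} below. They exist up to a time $T^*\in(0,\infty]$ given by \eqref{Tstar}.

Let $n=\lfloor d/2\rfloor+5$. For $G\in C^n(\R^d\times\R)$ and $\lambda\ge1$ define
\begin{equation}\label{sharp}
\begin{split}
G^\sharp_\lambda(x')&=\sum_{|\alpha|\le n}\Big(\sup_{\theta}|\partial^\alpha G(x',\theta)|+\sup_{c\in\R}\int_c^{c+\lambda}|\partial^\alpha G(x',\theta)|\,\rd\theta\Big),\\
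\Lambda(\lambda)&=\|G^\sharp_\lambda\|_{L^2(\R^d)}+\|G^\sharp_\lambda\|_{L^\infty(\R^d)} .
\end{split}
\end{equation}
Thus $\Lambda(\lambda)$ measures the mass that $G$ can have on a $\theta$-interval of length $\lambda$.

\begin{theo}\label{main}
Consider the planar case with $\beta$ hyperbolic. Suppose that $\Lambda(1)<\infty$ and $\Lambda(\lambda)=o(\sqrt\lambda)$ as $\lambda\to\infty$. For every $0<T<T^*$ there are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, the problem \eqref{pb} has a solution $u_\eps\in C^1(\overline\Omega_T)$ and
\[
\|u_\eps-u^0_\eps\|_{L^\infty(\Omega_T)}\le C\,\eps\,\Lambda(1/\eps).
\]
\end{theo}

\begin{cor}\label{maincor}
In the planar case with $\beta$ hyperbolic, let $0<T<T^*$.

(a) If $(1+\theta^2)^{1/2}G\in H^{d+6}(\R^{d+1})$, then $\|u_\eps-u^0_\eps\|_{L^\infty(\Omega_T)}=O(\eps)$.

(b) If only $G\in H^{d+6}(\R^{d+1})$, then $\|u_\eps-u^0_\eps\|_{L^\infty(\Omega_T)}=o(\sqrt\eps)$.
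\end{cor}

The rate \eqref{oldrate} is stated in \cite[Theorem 1.14]{CW1} for $G\in H^{s+1}$ with $s\ge(7d+11)/2$. It is derived from \cite[Theorem 4.16]{CW1}, where $G$ has one more derivative and as many polynomial weights in $\theta$ as derivatives. Part (b) covers the first set of hypotheses and part (a) the second. Proposition \ref{optimal} shows that the rate in (a) is attained unless an explicit function of the profiles vanishes on the wave fronts.

\medskip
\textbf{Curved phases.} We return to the general problem \eqref{pb}, fix $T>0$, and let $\phi_0\in C^\infty(\R^d)$ be real. Let $\Gamma_0$ be a compact subset of $\{x_d=0,\ 0\le t\le T\}$.

\begin{ass}\label{curved}
There are a relatively open set $\cO\subset\overline\Omega_T$ containing $\Gamma_0$ and real functions $\psi_1<\dots<\psi_q$ in $C^\infty(\cO)$ such that the phases $\phi_m=\phi_0+x_d\psi_m$, $m\in\cI=\{1,\dots,q\}$, have the following properties.

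(a) At each $x\in\cO$ the covector $\partial'\phi_m(x)$ is hyperbolic and $\partial_d\phi_m(x)$ is one of its incoming roots. When $x_d=0$, every incoming root of $\partial'\phi_0$ arises in this way. We evaluate $P_m$, $X_m$, $\ell_m$ at $(x,0,\partial'\phi_m(x))$.

(b) The integral curves of $X_m$ issued from $\Gamma_0$ remain in $\cO$ up to and including the time $t=T$. Their union is a compact set, denoted $\Gamma_m$.
\end{ass}

So the rays form no caustics, and the pulses do not meet again after leaving the boundary. Fix $\sH\in C^\infty(\R)$ with $\sH=0$ on $(-\infty,-1]$ and $\sH=1$ on $[1,\infty)$. The terms of our expansion have the form
\begin{equation}\label{form}
a_0(x)+\sum_{m\in\cI}\Big[a_m(x)\,\sH\Big(\frac{\phi_m}\eps\Big)+b_m\Big(x,\frac{\phi_m}\eps\Big)\Big]+c\Big(x,\frac{\phi_0}\eps,\frac{x_d}\eps\Big).
\end{equation}
Here all profiles are smooth for $x\in\overline\Omega_T$ and vanish in $t<0$, and
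\begin{itemize}
\item $a_0\in H^\infty(\Omega_T)$;
\item $a_m$ and $b_m$ have $x$-support in $\Gamma_m$, and $b_m$ is Schwartz in $\theta\in\R$;
\item $c$ is Schwartz in $(\theta,\xi)\in\R\times[0,\infty)$, and its $x$-support is compact and meets the boundary only in $\Gamma_0$.
\end{itemize}
``Schwartz'' means that all derivatives, including those in $x$, decay rapidly and uniformly in $x$.

\begin{theo}\label{allorders}
Let Assumption \ref{curved} hold. For $t\le T$, let $G$ be smooth, Schwartz in $\theta$, and supported in $\Gamma_0\times\R$. Suppose that the profile equations \eqref{profile} have a smooth solution for $t\le T$, with $\sigma_m$ Schwartz in $\theta$ and supported in $\Gamma_m\times\R$. Then there is $\eps_0>0$ such that \eqref{pb} has a solution $u_\eps\in C^1(\overline\Omega_T)$ for $\eps\le\eps_0$. Moreover there are functions $u^k_\eps$, $k\ge1$, of the form \eqref{form} with profiles independent of $\eps$, such that for every $J\ge1$
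\[
\sum_{|\alpha|\le1}\Big\|(\eps\partial)^\alpha\Big(u_\eps-\sum_{k=0}^{J-1}\eps^ku^k_\eps\Big)\Big\|_{L^\infty(\Omega_T)}\le C_J\,\eps^J ,
\]
where $u^0_\eps$ is given by \eqref{lead}. In particular $u_\eps-u^0_\eps=O(\eps)$ in $L^\infty(\Omega_T)$.
\end{theo}

\begin{rem}
In the planar case, for such $G$, the hypotheses hold for every $T<T^*$. In general they hold locally. Indeed, suppose $\partial'\phi_0$ is hyperbolic at a boundary point with time coordinate $t_*$. If $\Gamma_0$ lies close to that point and $T-t_*>0$ is small, the method of characteristics solves both the eikonal equations and \eqref{profile}.
\end{rem}

\subsection{Profile equations}

Let $\bM_m(h)=\sum_{j<d}\partial_j\phi_m\,\rd_v\tA_j(x,0)\cdot h$. In the planar case this does not depend on $m$, and we write $\bM(h)$. Differentiating the identity $(\omega_m+\sum_j\zeta_j\tA_j)P_m=0$ in $\zeta$ and in $v$, and multiplying on the left by $P_m$, gives Lax's identities \cite{Lax}
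\begin{equation}\label{lax}
P_m\tA_j(x,0)P_m=\ba_{m,j}P_m,\qquad P_m\bM_m(h)P_m=\ell_m(h)P_m\quad(h\in\R^N).
\end{equation}
They hold for outgoing roots as well. Define
\begin{equation}\label{Rm}
\cR_m(x,\theta)=L\sigma_m+\bM_m(\sigma_m)\partial_\theta\sigma_m-F(x,0,\sigma_m),
\end{equation}
where $L$ acts on $x$ with $\theta$ fixed. The profile equations are
\begin{equation}\label{profile}
P_m\sigma_m=\sigma_m,\quad P_m\cR_m=0,\quad B_0\sum_{m\in\cI}\sigma_m|_{x_d=0}=G,\quad\sigma_m=0\ \text{ in }t<0 .
\end{equation}
By \eqref{lop} they determine each trace $g_m=\sigma_m|_{x_d=0}$ as a linear function of $G$.

In the planar case write $F(0,u)=F_0u$ and $E_m=P_mF_0P_m$. By \eqref{lax} the interior equations are
\begin{equation}\label{burgers}
X_m\sigma_m+\ell_m(\sigma_m)\partial_\theta\sigma_m=E_m\sigma_m ,
\end{equation}
which are those of \cite{CW1}. Their characteristics are $x_d\mapsto(y'+x_d\ba_m,x_d,\Theta_m)$, with
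\[
\Theta_m(y',x_d,\theta)=\theta+\int_0^{x_d}\ell_m\big(e^{rE_m}g_m(y',\theta)\big)\,\rd r .
\]
We set
\begin{equation}\label{Tstar}
\begin{split}
\mu(T)&=\inf\big\{\partial_\theta\Theta_m(y',x_d,\theta):\ m\in\cI,\ x_d\ge0,\ y_0+x_d\ba_{m,0}\le T,\ \theta\in\R\big\},\\
T^*&=\sup\{T:\mu(T)>0\}.
\end{split}
\end{equation}
If each $\ell_m$ vanishes on ${\rm Im}\,P_m$, then $T^*=\infty$.

\subsection{Error analysis}

The natural first corrector is bounded, but it does not decay in the fast variable. It therefore lies outside the spaces used for the singular system. In \cite{CW1} it is replaced by a corrector with a low frequency cutoff, and the price of the cutoff is the exponent in \eqref{oldrate}. As in \cite{AR}, we keep the nondecaying corrector. It leaves a residual of size $\eps$ in $L^2\cap L^\infty(\Omega_T)$.

The difficulty is to pass from $L^2$ to $L^\infty$ without loss in a quasilinear problem. We differentiate along the edge $\{\phi_0=x_d=0\}$ at no cost, and across it at the cost of a factor $\eps$. Each component of the error is also differentiable along its own rays. This yields a preliminary bound $O(\sqrt\eps)$, which is enough to construct the exact solution. We then integrate each component along its perturbed ray. That curve stays in a strip of width $O(\eps)$ which all the other rays cross transversally, and this recovers the missing factor $\sqrt\eps$. The idea of bounding solutions by combining tangential regularity with integration along characteristics comes from the semilinear theory of Rauch and Reed \cite{RR} and M\'etivier \cite{M1}.

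Theorem \ref{allorders} rests on the observation that the functions \eqref{form} form an algebra in which the linearized problem can be solved modulo $\eps$. The step terms are found from a problem with piecewise smooth solutions. This follows the idea of \cite{GR} for one surface and uses the progressing waves of Courant and Lax \cite{CL}. The passage from approximate solutions of high order to exact ones follows Gu\`es \cite{G}.

\section{Exact solutions near approximate solutions}\label{exact}

Put $s_0=\lfloor d/2\rfloor+1$ and $s=s_0+2$, so that $n=s+2$. We use one of two families $D=(D_1,\dots,D_d)$ of constant tangential vector fields, each with an exponent $\kappa$.

\smallskip
(I) In general, $D=\eps\partial'$ and $\kappa=(d+1)/2$.

(II) In the planar case, $D=(Z_1,\dots,Z_{d-1},\eps Y)$ and $\kappa=1/2$. Here $Y=|\beta|^{-2}\beta\cdot\partial'$, and the $Z_i$ form a basis of the constant tangential fields that annihilate $\phi_0$.

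\smallskip
In case (II), $\partial_j-\beta_jY$ is a combination of the $Z_i$ for $j<d$. In both cases each $\eps\partial_j$, $j<d$, is a combination of the $D_i$ with bounded constant coefficients. Also $D=\partial_y$ in suitable linear coordinates $y$ on $\R^d$, and $\rd x'$ is a fixed multiple of $\eps^d\rd y$ in case (I) and of $\eps\,\rd y$ in case (II). In these coordinates $b\Omega_T$ is a half-space, so Lemma \ref{moser} applies for each $x_d$ with constants independent of $\eps$. Define
\begin{gather*}
\|w\|_k=\sum_{|\alpha|\le k}\|D^\alpha w\|_{L^2(\Omega_T)},\qquad
\langle w\rangle_k=\sum_{|\alpha|\le k}\|D^\alpha w|_{x_d=0}\|_{L^2(b\Omega_T)},\\
|w|_*=\|w\|_\infty+\|Dw\|_\infty+\eps\|\partial_dw\|_\infty,\qquad
\tn w=\|w\|_s+\langle w\rangle_s+\eps^\kappa|w|_* .
\end{gather*}

In this section $G_\eps:=G(x',\phi_0/\eps)$ belongs to $H^\infty(b\Omega_T)$. We are given $u^a\in H^\infty(\Omega_T)$, vanishing in $t<0$, with
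\begin{equation}\label{K}
\sum_{|\alpha|\le s+1}\|D^\alpha u^a\|_\infty+\eps\|\partial_du^a\|_\infty\le K .
\end{equation}
Its residuals, and their size, are
\begin{gather*}
R=\cN_\eps(u^a),\qquad r=B(x',\eps u^a)u^a|_{x_d=0}-G_\eps,\\
\rho=\|R\|_s+\langle r\rangle_s+\|R\|_\infty+\|r\|_\infty .
\end{gather*}
Unless stated otherwise, constants depend only on $K$, $T$, the system and $\beta$.

\subsection{Main estimate for the linearized problem}

By Taylor's formula, $u^a+w$ solves \eqref{pb} if and only if $w$ vanishes in $t<0$ and satisfies $\LL_ww=-R$, $\BB_ww=-r$. Here
\begin{equation}\label{Lz}
\begin{split}
\LL_z&=\partial_d+\sum_{j<d}\tA_j\big(x,\eps(u^a+z)\big)\partial_j+e_0(x,z)=L+\sum_{i=1}^de_i(x,z)D_i+e_0(x,z),\\
\BB_z&=B_0+\eps\,e_b(x',z).
\end{split}
\end{equation}
The matrices $e_0,e_i,e_b$ are smooth functions of $(x,\eps,u^a,\eps\partial'u^a,z)$. By \eqref{K}, their derivatives $D_x^\alpha\partial_z^{\alpha'}$ are bounded uniformly in $\eps$ for $|\alpha|\le s$ and $|z|\le1$.

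We first record a consequence of regularity along rays.

\begin{lem}\label{rays}
In the planar case, let $h\in H^\infty(\Omega_T)$ vanish in $t<0$. Let $i\ne k$ be two indices in $\{1,\dots,M\}$. For all $c\in\R$ and $\delta>0$,
\[
\sup_{x_d}\|h(\cdot,x_d)\|^2_{L^2(b\Omega_T)}+\frac1\delta\int_{\Omega_T\cap\{|\phi_i-c|\le\delta\}}|h|^2\,\rd x\le C\big(\|X_kh\|_0+\langle h\rangle_0\big)^2 .
\]
The bound on the first term holds for every $k$, also when $M=1$.
\end{lem}

\begin{proof}
For $y'\in\R^d$ let $h^*(y')$ be the supremum of $|h|$ on the part of the line $x_d\mapsto(y'+x_d\ba_k,x_d)$ that lies in $\Omega_T$, and $0$ if that part is empty. Since $\ba_{k,0}\ne0$, the portion with $t\ge0$ has length at most $CT$. Its earliest point lies on $\{t=0\}$, where $h=0$, or on the boundary. Integrate $X_kh$ from that point and use the Cauchy--Schwarz inequality. The map $(y',x_d)\mapsto(y'+x_d\ba_k,x_d)$ preserves measure, so
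\[
\|h^*\|_{L^2(\R^d)}\le C\big(\|X_kh\|_0+\langle h\rangle_0\big).
\]
This bounds the first term. By homogeneity $\beta\cdot\ba_k=-\omega_k$, hence $X_k\phi_i=\omega_i-\omega_k\ne0$. Each line therefore meets the strip $\{|\phi_i-c|\le\delta\}$ in an $x_d$-interval of length at most $C\delta$. This bounds the second term.
\end{proof}

\begin{prop}\label{linear}
There are $\eps_0,C_1>0$ with the following property. Let $\eps\le\eps_0$, and let $z\in H^\infty(\Omega_T)$ vanish in $t<0$ and satisfy $|z|_*\le1$. Then the problem
\begin{equation}\label{linpb}
\LL_zw=-R,\qquad\BB_zw|_{x_d=0}=-r,\qquad w=0\ \text{ in }t<0
\end{equation}
has a unique solution $w\in H^\infty(\Omega_T)$, and
\begin{equation}\label{est1}
\tn w\le C_1S,\qquad\text{where }S:=\rho+\eps^{-\kappa}\,\tn z\,\tn w .
\end{equation}
In case (II) one also has
\begin{equation}\label{est2}
\|w\|_\infty\le C_1S .
\end{equation}
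\end{prop}

\begin{proof}
\textbf{1. Tangential derivatives.} The functions $\eps(u^a+z)$ and $\BB_z-B_0$ are $O(\eps)$ and have uniformly bounded Lipschitz constants. For small $\eps$, Theorem \ref{kreiss} thus gives the solution $w$, and an $L^2$ estimate with uniform constants. We apply that estimate to $D^\alpha w$, $|\alpha|\le s$.

Write $\LL_z=\LL_0+\sum_im_i(x,z)D_i+m_0(x,z)$, where $m_i(x,z)=e_i(x,z)-e_i(x,0)$. The commutator $[D^\alpha,L]$ is zero in case (II). In case (I) every derivative $D$ that falls on a coefficient of $L$ produces a factor $\eps$, which turns $\partial_j$ into one of the $D_i$. So in both cases we have the pointwise bound
\[
|[D^\alpha,\LL_0]w|\le C\sum_{|\alpha'|\le s}|D^{\alpha'}w| .
\]
Next apply Lemma \ref{moser}(b),(c) for each $x_d$, and integrate in $x_d$. This gives
\begin{equation}\label{pert}
\|[D^\alpha,\LL_z-\LL_0]w\|_0+\|(\LL_z-\LL_0)w\|_{s-1}\le C\big(|z|_*\|w\|_s+|w|_*\|z\|_s\big)\le CS .
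\end{equation}
In the same way, $[D^\alpha,\BB_z]w$ is the sum of a term bounded pointwise by $C\eps\sum_{|\alpha'|\le s}|D^{\alpha'}w|$ and a term whose norm in $L^2(b\Omega_T)$ is at most $CS$.

Let $\|\cdot\|_{s,\gamma}$ and $\langle\cdot\rangle_{s,\gamma}$ be the norms in which each $D^\alpha w$ carries the weight $e^{-\gamma t}$. All functions vanish in $t<0$, and the weight is at most $1$ elsewhere. Hence for $\gamma\ge\gamma_0$
\[
\gamma\|w\|^2_{s,\gamma}+\langle w\rangle^2_{s,\gamma}\le C\big(\gamma^{-1}\|w\|^2_{s,\gamma}+\eps^2\langle w\rangle_{s,\gamma}^2+S^2\big).
\]
Fix $\gamma$ large, take $\eps_0$ small, and remove the weights. Using \eqref{Lz} and \eqref{pert} for the last term below, we obtain
\begin{equation}\label{L2}
\|w\|_s+\langle w\rangle_s+\|Lw\|_{s-1}\le CS .
\end{equation}

\textbf{2. First bound in $L^\infty$.} Let $|\alpha|\le s-1=s_0+1$. In case (I), \eqref{L2} gives $\|\partial_dD^\alpha w\|_0\le C\eps^{-1}S$, and so
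\[
\sup_{x_d}\|D^\alpha w(\cdot,x_d)\|^2_{L^2}\le2\|D^\alpha w\|_0\,\|\partial_dD^\alpha w\|_0\le C\eps^{-1}S^2 .
\]
The Sobolev inequality in the variable $y$ costs a further factor $\eps^{-d/2}$.

In case (II) put $w_k=P_kw$. For $k\neq i$ we have $P_i\tA(\beta)P_k=0$. Together with \eqref{lax} this gives
\begin{equation}\label{diag}
P_iLw=X_iw_i+\sum_{k\ne i}\sum_{j<d}P_i\tA_j(0)\,(\partial_j-\beta_jY)w_k .
\end{equation}
Only the fields $Z$ occur in the double sum. Therefore \eqref{L2} implies
\begin{equation}\label{alongrays}
\|X_kD^\alpha w_k\|_0+\langle D^\alpha w_k\rangle_0\le CS\qquad(|\alpha|\le s_0+1,\ 1\le k\le M).
\end{equation}
By Lemma \ref{rays}, $\sup_{x_d}\|D^\alpha w(\cdot,x_d)\|_{L^2}\le CS$. The Sobolev inequality in $y$ now costs a factor $\eps^{-1/2}$.

In both cases $\|w\|_\infty+\|Dw\|_\infty\le C\eps^{-\kappa}S$. The equation gives $\eps|\partial_dw|\le C(|w|+|Dw|)+\eps|R|$, and \eqref{est1} follows.

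\textbf{3. Transport equations.} From now on we are in case (II). Let $u=u^a+z$, which is bounded by $K+1$. Splitting $\partial_j$ into $\beta_jY$ and a combination of the $Z_i$, we find
\[
\sum_{j<d}\big(\tA_j(\eps u)-\tA_j(0)\big)\partial_jw=\bM(u)\,\eps Yw+O(\eps|Dw|).
\]
Apply $P_i$ to \eqref{linpb}, and use \eqref{lax} and \eqref{diag}. Since $\|R\|_\infty+\eps|w|_*\le CS$, we get
\begin{equation}\label{transport}
\big|\big(X_i+\eps\,\ell_i(u)Y\big)w_i\big|\le C|w_i|+C\sum_{k\ne i}\big(|w_k|+|Dw_k|\big)+CS .
\end{equation}

Given a point of $\Omega_T$ with $t>0$, follow the integral curve of $X_i+\eps\ell_i(u)Y$ backward in time from that point until it meets $\{t=0\}$ or the boundary. Write the curve as $x_d\mapsto(\chi(x_d),x_d)$, with $x_d$ in an interval $I$. For small $\eps$ we have $|\rd t/\rd x_d|\ge|\ba_{i,0}|/2$ on the curve, so $|I|\le CT$. If $i$ is outgoing, the curve ends on $\{t=0\}$. Since $X_i\phi_i=0$ and $Y\phi_i=1$, the curve stays in a strip $\{|\phi_i-c|\le C\eps\}$.

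\textbf{4. The coupling terms.} The function $\phi_0$ varies by $O(\eps)$ on a unit ball of the coordinates $y$. Apply Lemma \ref{moser}(a) on such a ball centered at $\chi(x_d)$, for each $x_d\in I$, and integrate over $I$. For $k\ne i$ this gives
\begin{multline*}
\int_I\big(|w_k|+|Dw_k|\big)^2(\chi(x_d),x_d)\,\rd x_d\\
\le\frac C\eps\sum_{|\alpha|\le s_0+1}\int_{\Omega_T\cap\{|\phi_i-c|\le C'\eps\}}|D^\alpha w_k|^2\,\rd x\le CS^2 .
\end{multline*}
The last inequality is Lemma \ref{rays} with $\delta=C'\eps$, together with \eqref{alongrays}.

Gronwall's lemma applied to \eqref{transport} now bounds $|w_i|$ on the curve by $CS$ plus $C$ times its value at the earliest point. For outgoing $i$ that value is zero, so $\|w_i\|_\infty\le CS$. On the boundary, $B_0w=-r-\eps e_bw=O(S)$. By \eqref{lop}, the incoming components are then $O(S)$ on the boundary, and hence everywhere. This proves \eqref{est2}.
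\end{proof}

\subsection{Construction of the exact solution}\label{construction}

We first check uniqueness. The difference of two solutions $u,\tilde u$ satisfies a homogeneous linear problem of the type in Theorem \ref{kreiss}, with $v=\eps u$. Its coefficient of order zero is bounded, and its boundary matrix is Lipschitz and within $O(\delta_0)$ of $B_0$. If $\delta_0$ is small, that theorem gives $u=\tilde u$.

\begin{theo}\label{stability}
There are $\eps_0,\eta,C>0$ such that, if $\eps\le\eps_0$ and $\rho\le\eta\,\eps^\kappa$, then \eqref{pb} has a solution $u^a+w\in C^1(\overline\Omega_T)$ with $|w|_*\le C\eps^{-\kappa}\rho$. In case (II), moreover,
\[
\|w\|_\infty\le C\rho .
\]
The norm of $w$ in $H^1(\Omega_T)\cap L^\infty(\R_+;H^{s-1}(b\Omega_T))$ is bounded by a constant that depends in addition only on $\eps$.
\end{theo}

\begin{proof}
\textbf{1. Bounds.} Let $w^0=0$, and let $w^{j+1}$ solve \eqref{linpb} with $z=w^j$. Choose $\eta$ so that $2C_1\eta\le1$ and $4C_1^2\eta\le1$. Suppose $\tn{w^j}\le2C_1\rho$. Then $|w^j|_*\le2C_1\eta\le1$, and \eqref{est1} gives $\tn{w^{j+1}}\le C_1\rho+\frac12\tn{w^{j+1}}$. So $\tn{w^j}\le2C_1\rho$ for all $j$, and $S\le2\rho$ at every step. In case (II), \eqref{est2} gives $\|w^j\|_\infty\le2C_1\rho$. For fixed $\eps$, steps 1 and 2 of the preceding proof bound the $w^j$ in $H^1\cap L^\infty(\R_+;H^{s-1})$.

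\textbf{2. Convergence.} We have $\LL_{w^j}(w^{j+1}-w^j)=(\LL_{w^{j-1}}-\LL_{w^j})w^j$. The right side is bounded pointwise by $C|w^j|_*\,|w^j-w^{j-1}|$, and the same holds for the boundary term. By Theorem \ref{kreiss},
\[
\|w^{j+1}-w^j\|_0+\langle w^{j+1}-w^j\rangle_0\le C\eta\,\big(\|w^j-w^{j-1}\|_0+\langle w^j-w^{j-1}\rangle_0\big).
\]
For small $\eta$ the sequence converges in $L^2$. Being bounded in $W^{1,\infty}$, it converges uniformly, and its derivatives converge weakly. The limit $w$ solves $\LL_ww=-R$, $\BB_ww=-r$ and inherits all the bounds.

\textbf{3. Regularity.} The function $w$ is Lipschitz and bounded in $x_d$ with values in $H^{s_0+1}(b\Omega_T)\subset C^{1,1/4}$. By interpolation $\partial'w$ is continuous. The equation then shows that $\partial_dw$ is continuous.
\end{proof}

\section{Construction of the leading pulse profiles}

In this section and the next we are in the planar case, and $G$ is as in Theorem \ref{main}. Define $\sigma^\sharp_{m,\lambda}(x)$ as in \eqref{sharp}, using all derivatives of $\sigma_m$ in $(x,\theta)$ of order at most $n$. Put $\sigma_\lambda^\sharp=\sum_m\sigma^\sharp_{m,\lambda}$.

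\begin{prop}\label{profiles}
One has $T^*>0$. For $0<T<T^*$ the system \eqref{profile} has a unique bounded solution of class $C^n$ on $\overline\Omega_T\times\R$. It vanishes for $x_d\ge CT$, and
\begin{equation}\label{profbound}
\|\sigma^\sharp_\lambda\|_{L^2(\Omega_T)}+\|\sigma^\sharp_\lambda\|_{L^\infty(\Omega_T)}+\|\sigma^\sharp_\lambda|_{x_d=0}\|_{L^2(b\Omega_T)}\le C\Lambda(\lambda)\qquad(\lambda\ge1).
\end{equation}
The constant depends on $G$ only through an upper bound for $\Lambda(1)$ and a lower bound for $\mu(T)$. If $T^*<\infty$, then some $\partial_\theta\sigma_m$ is unbounded on $\Omega_{T^*}\times\R$.
\end{prop}

\begin{proof}
\textbf{1.} If $y_0<0$, then $g_m=0$ and $\Theta_m=\theta$. So only the range $0\le x_d\le T/\ba_{m,0}$ matters in \eqref{Tstar}. There $|\partial_\theta\Theta_m-1|\le Cx_d$, whence $T^*>0$.

\textbf{2.} Let $T<T^*$. On this range, $\Theta_m-\theta$ is bounded together with its derivatives of order at most $n$, and $\partial_\theta\Theta_m\ge\mu(T)$. Hence $\theta\mapsto\Theta_m$ has an inverse $\vartheta(y',x_d,\cdot)$ whose derivatives of orders $1,\dots,n$ are bounded. Integration of \eqref{burgers} along characteristics shows that the solution is
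\[
\sigma_m(y'+x_d\ba_m,x_d,\theta)=e^{x_dE_m}g_m\big(y',\vartheta(y',x_d,\theta)\big).
\]
By the chain rule, the derivatives of $\sigma_m$ of order at most $n$ are bounded at this point by $C\sum_{|\alpha|\le n}|\partial^\alpha G(y',\vartheta)|$. The change of variable $\theta\mapsto\vartheta$ is bi-Lipschitz. Therefore $\sigma^\sharp_{m,\lambda}(x)\le CG^\sharp_\lambda(x'-x_d\ba_m)$, which gives \eqref{profbound}.

\textbf{3.} We have $\partial_{x_d}\log\partial_\theta\Theta_m=\ell_m(\partial_\theta\sigma_m)$ along characteristics. Suppose $T^*<\infty$ and all $\partial_\theta\sigma_m$ are bounded for $t<T^*$. Then $\mu(T)\ge c>0$ for $T<T^*$. Since $\partial_\theta\Theta_m$ is uniformly Lipschitz in $x_d$ on bounded intervals, $\mu$ stays positive slightly beyond $T^*$. This is a contradiction.
\end{proof}

\section{Error analysis}

\subsection{The first corrector}

For a function $\cU(x,\theta,\xi)$ write $\cU_\eps(x)=\cU(x,\phi_0/\eps,x_d/\eps)$. Then
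\[
L(\cU_\eps)=\big(\eps^{-1}\cL\,\cU+L\,\cU\big)_\eps,\qquad
\cL:=\partial_\xi+\tA(\beta)\partial_\theta=\sum_{k=1}^MP_k(\partial_\xi-\omega_k\partial_\theta).
\]
Let $\theta_m=\theta+\omega_m\xi$ and $\cU^0=\sum_{m\in\cI}\sigma_m(x,\theta_m)$. Thus $\cU^0_\eps=u^0_\eps$ and $\cL\,\cU^0=0$. Define
\begin{equation}\label{calR}
\begin{split}
\cR&:=L\,\cU^0+\Phi(0,\cU^0,\beta\,\partial_\theta\cU^0)\\
&\phantom{:}=\sum_{m\in\cI}\cR_m(x,\theta_m)+\sum_{l\ne m}\bM\big(\sigma_l(x,\theta_l)\big)\partial_\theta\sigma_m(x,\theta_m),
\end{split}
\end{equation}
and
\begin{equation}\label{U1}
\cU^1(x,\theta,\xi)=-\sum_{k=1}^MP_k\int_0^\xi\cR\big(x,\theta+\omega_k(\xi-\xi'),\xi'\big)\,\rd\xi' .
\end{equation}
Then $\cL\,\cU^1=-\cR$, and $\cU^1=0$ at $\xi=0$. This formula appears in \cite[Section 1.3]{CW1}. We use it without any cutoff.

\begin{prop}\label{corrector}
Let $0<T<T^*$ and $u^a=\cU^0_\eps+\eps\,\cU^1_\eps$, and take the fields $D$ of case (II). Then \eqref{K} holds with $K$ independent of $\eps$, and
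\[
\|u^a-u^0_\eps\|_\infty+\rho\le C\eps\Lambda(1/\eps).
\]
The constants depend on $G$ only as in Proposition \ref{profiles}.
\end{prop}

\begin{proof}
\textbf{1.} Since $P_k\cR_k=0$ for $k\in\cI$, every term of $P_k\cR$ contains a factor $\sigma_m$, or a first derivative of $\sigma_m$, with $m\ne k$. The other factors are bounded. So for derivatives in $(x,\theta)$ of order $|\alpha|\le n-1$,
\[
|\partial^\alpha P_k\cR|\le C\sum_{m\ne k}\sum_{|\alpha'|\le n}|\partial^{\alpha'}\sigma_m(x,\theta_m)| .
\]
In the $k$-th integral of \eqref{U1}, $\theta_m$ equals $\theta+\omega_k\xi+(\omega_m-\omega_k)\xi'$, and $\omega_m\ne\omega_k$. The profiles vanish for $x_d\ge CT$, so we need only consider $\xi\le CT/\eps$. For such $\xi$,
\begin{equation}\label{U1bound}
|\partial^\alpha_{x,\theta}\,\cU^1|\le C\sigma^\sharp_{1/\eps}(x)\qquad(|\alpha|\le n-1).
\end{equation}
The same bound holds for $\partial_\xi\cU^1=-\cR-\tA(\beta)\partial_\theta\cU^1$.

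\textbf{2.} We have $Z_i(\cU_\eps)=(Z_i\cU)_\eps$ and $\eps Y(\cU_\eps)=(\partial_\theta\cU+\eps Y\cU)_\eps$. Also $\eps\Lambda(1/\eps)\le2\Lambda(1)$. As $s+1=n-1$, the bounds \eqref{profbound} and \eqref{U1bound} give \eqref{K} and the estimate of $u^a-u^0_\eps$.

\textbf{3.} By \eqref{Neps} and \eqref{calR},
\[
R=\eps\,(L\,\cU^1)_\eps+\Phi(\eps,u^a,\eps\partial'u^a)-\Phi(0,\cU^0,\beta\,\partial_\theta\cU^0)_\eps .
\]
The arguments of the two terms in $\Phi$ differ by $\eps$, by $\eps\,\cU^1_\eps$, and by
\[
\eps\big(\partial'\cU^0+\beta\,\partial_\theta\cU^1+\eps\partial'\cU^1\big)_\eps .
\]
Recall that $\partial_\eps\Phi$ vanishes when its last two arguments do. Taylor's formula and \eqref{U1bound} give $|D^\alpha R|\le C\eps\,\sigma^\sharp_{1/\eps}(x)$ for $|\alpha|\le n-2=s$. On the boundary $u^a=u^0_\eps$ and $B_0u^0_\eps=G_\eps$. Hence $r=(B(\eps u^0_\eps)-B_0)u^0_\eps$, and $|D^\alpha r|\le C\eps\,\sigma_1^\sharp(x',0)$. We conclude by \eqref{profbound}.
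\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{maincor}}

\textbf{1. Smooth data.} Suppose first that $\sup_\theta|\partial^\alpha G|\in L^2\cap L^\infty(\R^d)$ for every $\alpha$. Then $G_\eps$ and the function $u^a$ of Proposition \ref{corrector} are in $H^\infty$. By the hypothesis on $\Lambda$,
\[
\rho\le C\eps\Lambda(1/\eps)=o(\sqrt\eps).
\]
So Theorem \ref{stability} applies in case (II) for small $\eps$. It gives a solution with $\|u_\eps-u^a\|_\infty\le C\rho$, and the desired estimate follows. The constants $\eps_0$ and $C$ depend on $G$ only through an upper bound for the function $\Lambda$ and a lower bound for $\mu(T)$.

\textbf{2. General data.} Let $G^\nu$ be the convolution of $G$ with a nonnegative mollifier of width $\nu$ supported in $\{t>0\}$. Then $G^\nu$ vanishes in $t<0$ and is as in step 1. By Minkowski's inequality its function $\Lambda$ does not exceed that of $G$. As $\nu\to0$, $G^\nu$ and its first derivatives converge uniformly. Hence the corresponding numbers $\mu(T)$ converge, and the profiles converge uniformly.

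Step 1 therefore applies to $G^\nu$ with $\eps_0$ and $C$ independent of small $\nu$. For fixed $\eps\le\eps_0$, the solutions $u^\nu_\eps$ are bounded in $W^{1,\infty}\cap H^1$ and in $L^\infty(\R_+;C^{1,1/4})$. A subsequence converges locally uniformly to a solution of \eqref{pb} that satisfies the same estimate. It is $C^1$ by step 3 of the proof of Theorem \ref{stability}.

\textbf{3. The corollary.} We have $d+6-n=\lfloor(d+1)/2\rfloor+1>(d+1)/2$. By Sobolev embedding, for $|\alpha|\le n$ the norms of $\partial^\alpha G(x',\cdot)$ in $L^2(\R)$ and $L^\infty(\R)$ are bounded in $L^2\cap L^\infty(\R^d)$ by $C\|G\|_{H^{d+6}}$. The Cauchy--Schwarz inequality in $\theta$ gives
\[
\Lambda(\lambda)\le C\|(1+\theta^2)^{1/2}G\|_{H^{d+6}}\qquad\text{and}\qquad\Lambda(\lambda)\le C\sqrt\lambda\,\|G\|_{H^{d+6}} .
\]
The first bound proves (a). For each $\lambda$, $\Lambda(\lambda)$ is a seminorm of $G$, and it is bounded in $\lambda$ when $G\in C_c^\infty$. By density, the second bound improves to $\Lambda(\lambda)=o(\sqrt\lambda)$. This proves (b). \qed

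\subsection{Optimality of the rate}

\begin{prop}\label{optimal}
In Theorem \ref{main} suppose that $\Lambda$ is bounded. Suppose there are $m\in\cI$ and $x^*\in\Omega_T$ such that $\phi_m(x^*)=0$ and $\cR_m(x^*,\cdot)\not\equiv0$. Then
\[
\liminf_{\eps\to0}\ \eps^{-1}\|u_\eps-u_\eps^0\|_{L^\infty(\Omega_T)}>0 .
\]
\end{prop}

\begin{proof}
Let $w=u_\eps-u^0_\eps$, and suppose $\|w\|_\infty=o(\eps)$ along a sequence. The functions $u_\eps$ and $\eps\partial u_\eps$ are uniformly bounded, and $\cN_\eps(u^0_\eps)=\cR_\eps+O(\eps)$. Thus
\[
\partial_dw+\sum_{j<d}\tA_j(\eps u_\eps)\partial_jw=-\cR_\eps+O(\eps).
\]
Put $x=x^*+\eps y$, $y\in\R^{d+1}$, and $\tilde w(y)=\eps^{-1}w(x)$. Then $\partial_xw=\partial_y\tilde w$, and $\tilde w\to0$ uniformly. The coefficients are uniformly Lipschitz in $y$, so the left side tends to $0$ in the sense of distributions in $y$.

For $l\ne m$ we have $\phi_l(x^*)=(\omega_l-\omega_m)x_d^*\ne0$. The function $\sigma_l(x^*,\cdot)$ and its first derivatives are integrable and Lipschitz, so they tend to $0$ at infinity. By \eqref{calR}, the right side converges pointwise and boundedly to $-\cR_m(x^*,\rd\phi_m\cdot y)$. Hence $\cR_m(x^*,\cdot)\equiv0$, a contradiction.
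\end{proof}

\begin{rem}
The hypothesis holds already for the wave equation. Take $d=N=2$, $f=0$, and
\[
A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad B=(1\ \ 0),\qquad|\beta_0|>|\beta_1|>0 .
\]
The boundary condition is strictly dissipative, hence uniformly stable, and $\beta$ is hyperbolic. There is one incoming phase $\phi_1$, and $\sigma_1=a(x,\theta)\,{\bf r}$ with $a$ scalar. We have
\[
A_2\cR_1=(\partial_ta+A_1\partial_1a+A_2\partial_2a)\,{\bf r}.
\]
The matrices $A_1,A_2$ have no common eigenvector, so the vectors ${\bf r},A_1{\bf r},A_2{\bf r}$ span $\R^2$. It follows that $\cR_1=0$ exactly where $\rd_xa$ is a multiple of $\rd\phi_1$.

Suppose $\cR_1$ vanishes, for all $\theta$, on the convex set $\Omega_T\cap\{\phi_1=0\}$. Then $a(\cdot,\theta)$ is constant on that set, and the constant is zero because the set contains points with $t<0$. So the error is exactly of order $\eps$ for every $G\in C^\infty_c$ that is not identically zero on $\{\phi_0=0,\ t<T\}\times\R$.
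\end{rem}

\section{Extension to curved phases and to all orders}

In this section the hypotheses are those of Theorem \ref{allorders}. We write $\theta_m$ for $\phi_m/\eps$. In terms of $\theta=\phi_0/\eps$ and $\xi=x_d/\eps$, one has exactly $\theta_m=\theta+\psi_m(x)\xi$.

Let $L_m(x)=\partial_d\phi_m\,I+\tA(x,\partial'\phi_m)$, so that
\begin{equation}\label{chain}
L\big[b(x,\theta_m)\big]=\big(\eps^{-1}L_m\partial_\theta b+Lb\big)(x,\theta_m).
\end{equation}
The kernel of $L_m$ is ${\rm Im}\,P_m$. Let $Q_m(x)$ be its smooth partial inverse, with $L_mQ_m=I-P_m$ and $P_mQ_m=0$.

\subsection{An algebra of profiles}

\begin{defn}
Let $\cP$ be the set of families of the form \eqref{form} in which the profiles may also depend smoothly on $\eps\in[0,1]$, with supports in fixed sets. Let $\cP_0$ be the subset where $a_0=a_1=\dots=a_q=0$. For an element of $\cP_0$, written in this way, we call the $b_m$ its \emph{layer profiles}. Let $\cP_b$ be the set of families
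\[
g_0(x')+g_1(x')\,\sH(\phi_0/\eps)+g_2(x',\phi_0/\eps),
\]
where $g_0\in H^\infty(b\Omega_T)$ vanishes in $t<0$, the smooth functions $g_1,g_2$ have $x'$-support in $\Gamma_0$, and $g_2$ is Schwartz in $\theta$. Smooth dependence on $\eps$ is again allowed.
\end{defn}

The representation \eqref{form} is not unique, and we never need it to be. Each $\eps\partial_j$ maps $\cP$ into $\cP$ and $\cP_0$ into $\cP_0$. Traces of elements of $\cP$ lie in $\cP_b$, because $\Gamma_m\cap\{x_d=0\}=\Gamma_0$. Elements of $\cP$ and $\cP_b$ are bounded in $L^2\cap L^\infty$ with all their derivatives $(\eps\partial)^\alpha$. Finally, setting $\eps=0$ in the profiles changes an element of $\cP$ by an element of $\eps\cP$, and likewise for $\cP_b$.

\begin{lem}\label{algebra}
Let $\Psi(x,\eps,u)$ be smooth, with $\Psi(x,\eps,0)=0$ and with all derivatives bounded for bounded $u$.

(a) If $u\in\cP$, then $\Psi(x,\eps,u)\in\cP$.

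(b) If $u\in\cP_0$ has layer profiles $b_m$, then $\Psi(x,\eps,u)\in\cP_0$ with layer profiles $\Psi(x,\eps,b_m)$.

(c) If $u=(u',u'')$ with $u'\in\cP$, $u''\in\cP_0$, and if $\Psi(x,\eps,u',0)\equiv0$, then $\Psi(x,\eps,u)\in\cP_0$.
\end{lem}

\begin{proof}
We omit the parameters $(x,\eps)$. Regard \eqref{form} as a function $U$ of $(\theta,\xi)$, with $\theta_m=\theta+\psi_m\xi$. Put
\[
\bar u_m=a_0+\sum_{l>m}a_l\quad(0\le m\le q),\qquad U_m(\theta)=\bar u_m+a_m\sH(\theta)+b_m(\theta).
\]
Then $U_m$ tends rapidly to $\bar u_m$ at $-\infty$ and to $\bar u_{m-1}$ at $+\infty$. Define $c'$ by
\begin{equation}\label{comp}
\Psi(U)=\Psi(a_0)+\sum_{m=1}^q\big[\Psi(U_m(\theta_m))-\Psi(\bar u_m)\big]+c'(\theta,\xi).
\end{equation}
The $m$-th bracket is supported in $\Gamma_m$. It equals $a'_m\sH(\theta_m)+b'_m(\theta_m)$, where $a'_m=\Psi(\bar u_{m-1})-\Psi(\bar u_m)$ and $b'_m$ is Schwartz. The $x$-support of $c'$ lies in the union of the $\Gamma_m$ and the support of $c$. It remains to show that $c'$ is Schwartz.

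Away from the $\Gamma_m$ we have $c'=\Psi(a_0+c)-\Psi(a_0)$, and this is clear. Let $x$ lie in a compact subset of $\cO$. Given $(\theta,\xi)$ with $\xi>0$, choose $m$ for which $|\theta_m|$ is smallest. For $l\ne m$ we have $|\theta_l|\ge|\theta_m|$ and $2|\theta_l|\ge|\psi_l-\psi_m|\,\xi$. Hence $|\theta_l|\ge C^{-1}(|\theta|+\xi)$, and $\theta_l$ has the sign of $l-m$. So at this point the following hold, up to errors that decay rapidly in $(\theta,\xi)$:
\begin{itemize}
\item $U=U_m(\theta_m)$;
\item the brackets with $l<m$ vanish;
\item the brackets with $l>m$ equal $\Psi(\bar u_{l-1})-\Psi(\bar u_l)$, and add up to $\Psi(\bar u_m)-\Psi(a_0)$.
\end{itemize}
The derivatives of these errors also decay rapidly, since differentiation in $x$ only introduces powers of $\xi$. Inserting this in \eqref{comp} shows that $c'$ is Schwartz, which proves (a). In cases (b) and (c) all the values $\Psi(\bar u_m)$ vanish, and the claims follow from \eqref{comp}.
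\end{proof}

\subsection{Construction of the correctors}

We shall solve transport problems of the form
\begin{equation}\label{transp}
P_m\tau_m=\tau_m,\qquad P_m\big(L\tau_m+C_m\tau_m\big)+c_m\partial_\theta\tau_m=P_mh_m,\qquad B_0\sum_{m\in\cI}\tau_m|_{x_d=0}=g .
\end{equation}
Here the matrices $C_m(x,\theta)$ and the real scalars $c_m(x,\theta)$ have bounded derivatives of all orders for $x$ near $\Gamma_m$. The data $h_m$ and $g$ are smooth, with $x$-supports in $\Gamma_m$ and $\Gamma_0$.

By \eqref{lop}, the boundary condition determines each trace $\tau_m|_{x_d=0}$. By \eqref{lax}, the interior equation is a linear ordinary differential equation along the field $X_m+c_m\partial_\theta$, for a section of the bundle ${\rm Im}\,P_m$. The rays issued from a neighborhood of $\Gamma_0$ fill a neighborhood of $\Gamma_m$ and do not cross, since $X_mx_d=1$. Along the integral curves, $\theta$ changes by a bounded amount. So \eqref{transp} has a smooth solution with $\tau_m$ supported in $\Gamma_m$. It is Schwartz in $\theta$ if the data are, and it is independent of $\theta$ if the data and coefficients are.

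The first lemma removes localized errors whose layer profiles are annihilated by the projectors.

\begin{lem}\label{small}
Let $h=\sum_mh_m(x,\theta_m)+c(x,\theta,\xi)\in\cP_0$ have profiles independent of $\eps$, with $P_mh_m=0$. Then there is $V\in\cP$, with profiles independent of $\eps$, such that $L(\eps V)-h\in\eps\cP$.
\end{lem}

\begin{proof}
The function $V_m(x,\theta)=Q_m\int_{-\infty}^\theta h_m(x,\theta')\,\rd\theta'$ has the form $a_m(x)\sH(\theta)+b_m(x,\theta)$, with $b_m$ Schwartz. By \eqref{chain}, $L[\eps V_m(x,\theta_m)]-h_m(x,\theta_m)\in\eps\cP$.

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Let $\omega_k(x')$, $P_k(x')$ denote all the roots and projectors, incoming and outgoing, of $\tA(x',0,\partial'\phi_0)$. Set
\[
V_c(x,\theta,\xi)=-\chi(x_d)\sum_kP_k(x')\int_\xi^\infty c\big(x',0,\theta+\omega_k(x')(\xi-\xi'),\xi'\big)\,\rd\xi' .
\]
The sum does not depend on the local labeling of the roots, so $V_c$ is smooth. It is Schwartz, because $|\theta|+\xi\le C(|\theta+\omega_k(\xi-\xi')|+\xi')$ for $\xi'\ge\xi\ge0$. Its $x$-support lies in $\Gamma_0\times{\rm supp}\,\chi$, and
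\[
\big(\partial_\xi+\tA(x',0,\partial'\phi_0)\partial_\theta\big)V_c=\chi(x_d)\,c(x',0,\theta,\xi).
\]
Both $c-\chi\,c|_{x_d=0}$ and $\tA(x,\partial'\phi_0)-\tA(x',0,\partial'\phi_0)$ are smooth multiples of $x_d=\eps\xi$. Multiplication by $\xi$ preserves Schwartz functions. Hence $V=\sum_mV_m(x,\theta_m)+V_c$ has the required property.
\end{proof}

The second lemma removes errors that are not localized. Let $L^\flat=L-\rd_uF(x,0,0)$.

\begin{lem}\label{outer}
Let $h=h_0+\sum_mh_m(x)\sH(\theta_m)\in\cP$ and $g=g_0+g_1\sH(\theta)\in\cP_b$ have profiles independent of $\eps$. Then there is $W\in\cP$, with profiles independent of $\eps$, such that
\[
L^\flat W-h\in\cP_0+\eps\cP,\qquad B_0W|_{x_d=0}-g\in\eps\cP_b .
\]
\end{lem}

\begin{proof}
\textbf{1. Progressing waves.} We construct smooth functions $a_{m,i}(x)$, $i\ge0$, supported in $\Gamma_m$, such that
\begin{equation}\label{prog}
\begin{split}
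&L_ma_{m,0}=0,\qquad(i+1)L_ma_{m,i+1}+L^\flat a_{m,i}=\delta_{i0}h_m,\\
&B_0\sum_ma_{m,i}|_{x_d=0}=\delta_{i0}g_1 .
\end{split}
\end{equation}
Start with $(I-P_m)a_{m,0}=0$. Suppose the $(I-P_m)a_{m,i}$ are known. The equations $P_m(L^\flat a_{m,i}-\delta_{i0}h_m)=0$ and the boundary condition form a problem \eqref{transp} for the $P_ma_{m,i}$. After solving it, set
\[
(I-P_m)a_{m,i+1}=(i+1)^{-1}Q_m(\delta_{i0}h_m-L^\flat a_{m,i}).
\]

\textbf{2. Summation.} Let $w_m=\sum_i\chi(\nu_i\phi_m)\,\phi_m^i\,a_{m,i}$, where $\nu_i\to\infty$ fast enough, as in Borel's lemma. Then $w_m$ is smooth and supported in $\Gamma_m$. For each $J$, it differs from $\sum_{i<J}\phi_m^ia_{m,i}$ by a smooth multiple of $\phi_m^J$. By \eqref{prog}, $L_mw_m=\phi_m\tilde w_m$ with $\tilde w_m$ smooth and supported in $\Gamma_m$. Moreover the functions
\[
\varrho_m=L^\flat w_m-h_m,\qquad\varrho_0=B_0\sum_mw_m|_{x_d=0}-g_1
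\]
are smooth multiples of every power of $\phi_m$ and of $\phi_0$, respectively. So $\varrho_m1_{\{\phi_m>0\}}$ and $\varrho_01_{\{\phi_0>0\}}$ are smooth, compactly supported, and zero in $t<0$. Theorem \ref{kreiss} gives $w_0\in H^\infty(\Omega_T)$, vanishing in $t<0$, with
\[
L^\flat w_0=h_0-\sum_m\varrho_m1_{\{\phi_m>0\}},\qquad B_0w_0|_{x_d=0}=g_0-\varrho_01_{\{\phi_0>0\}} .
\]

\textbf{3. The remainder.} Let $W=w_0+\sum_mw_m\sH(\theta_m)$. By \eqref{chain},
\begin{align*}
L^\flat W-h&=\sum_m\tilde w_m\,\theta_m\sH'(\theta_m)+\sum_m\varrho_m\big(\sH(\theta_m)-1_{\{\phi_m>0\}}\big),\\
B_0W|_{x_d=0}-g&=\varrho_0\big(\sH(\theta)-1_{\{\phi_0>0\}}\big).
\end{align*}
The first sum is in $\cP_0$. The term containing $\varrho_m$ is smooth in $(x,\eps)$ for $\eps>0$ and is supported in $\{|\phi_m|\le\eps\}$. All its derivatives in $(x,\eps)$ are therefore $O(\eps^\infty)$, and it is $\eps$ times a profile of type $a_0$. The same argument applies to the term containing $\varrho_0$.
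\end{proof}

We now linearize at the leading term. Define
\[
\LL W:=LW+\rd_{(u,{\bf p})}\Phi(x,0,u^0_\eps,\eps\partial'u^0_\eps)\cdot(W,\eps\partial'W)=:L^\flat W+\cK W .
\]
The term $\cK W$ vanishes when $(u^0_\eps,\eps\partial'u^0_\eps)$ is replaced by zero. Since $u^0_\eps\in\cP_0$, Lemma \ref{algebra}(c) shows that $\cK$ maps $\cP$ into $\cP_0$.

\begin{prop}\label{solve}
For all $h\in\cP$ and $g\in\cP_b$ there are $W,V\in\cP$, with profiles independent of $\eps$, such that
\[
\LL(W+\eps V)-h\in\eps\cP,\qquad B_0(W+\eps V)|_{x_d=0}-g\in\eps\cP_b .
\]
\end{prop}

\begin{proof}
We work modulo $\eps\cP$ and $\eps\cP_b$, so at each stage the profiles of the errors may be taken independent of $\eps$.

\textbf{1.} Apply Lemma \ref{outer} to the terms of $h$ and $g$ that are not localized, and call the result $W'$. Since $\cK W'\in\cP_0$, the remaining errors $h-\LL W'$ and $g-B_0W'$ have the form
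\[
\sum_mh_m(x,\theta_m)+c(x,\theta,\xi)\in\cP_0\qquad\text{and}\qquad g_2(x',\theta).
\]

\textbf{2.} Let $W''=\sum_m\tau_m(x,\theta_m)$, with $\tau_m=P_m\tau_m$ Schwartz in $\theta$. By \eqref{chain} and Lemma \ref{algebra}(b), $\LL W''$ is, modulo $\eps\cP$, an element of $\cP_0$ with layer profiles
\[
\LL_m\tau_m:=L\tau_m+\bM_m(\sigma_m)\partial_\theta\tau_m+\bM_m(\tau_m)\partial_\theta\sigma_m-\rd_uF(x,0,\sigma_m)\tau_m .
\]
We require $P_m\LL_m\tau_m=P_mh_m$ and $B_0\sum_m\tau_m|_{x_d=0}=g_2$. By \eqref{lax} this is a problem \eqref{transp} with $c_m=\ell_m(\sigma_m)$, so it can be solved.

\textbf{3.} Put $W=W'+W''$. No boundary error is left. The interior error lies in $\cP_0$, and its layer profiles $h_m-\LL_m\tau_m$ are annihilated by the $P_m$. Lemma \ref{small} gives $V$ such that $L(\eps V)$ equals this error. Finally $(\LL-L)(\eps V)\in\eps\cP$ and $\eps B_0V|_{x_d=0}\in\eps\cP_b$.
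\end{proof}

\subsection{Proof of Theorem \ref{allorders}}

We construct by induction functions $u^{(k)}\in u^0_\eps+\eps\cP$, $k\ge1$, such that
\begin{equation}\label{induct}
\cN_\eps(u^{(k)})\in\eps^k\cP,\qquad B(x',\eps u^{(k)})u^{(k)}|_{x_d=0}-G_\eps\in\eps^k\cP_b .
\end{equation}

\textbf{1. The first step.} By \eqref{Neps}, \eqref{chain} and Lemma \ref{algebra}(b), $\cN_\eps(u^0_\eps)$ is, modulo $\eps\cP$, an element of $\cP_0$ with the layer profiles $\cR_m$ of \eqref{Rm}. Since $P_m\cR_m=0$, Lemma \ref{small} gives $V^0\in\cP$ with $L(\eps V^0)+\cN_\eps(u^0_\eps)\in\eps\cP$. Let $u^{(1)}=u^0_\eps+\eps V^0$. By Lemma \ref{algebra}(a), adding $\eps V^0$ changes the term $\Phi$ in \eqref{Neps} by an element of $\eps\cP$. Also $B_0u^0_\eps=G_\eps$ on the boundary. So \eqref{induct} holds for $k=1$.

\textbf{2. The induction step.} Suppose the two residuals in \eqref{induct} are $-\eps^kh$ and $-\eps^kg$. Take $W^k,V^k$ from Proposition \ref{solve}, and put
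\[
u^{(k+1)}=u^{(k)}+\eps^k(W^k+\eps V^k).
\]
We have $u^{(k)}-u^0_\eps\in\eps\cP$ and $2k\ge k+1$. Taylor's formula and Lemma \ref{algebra}(a) therefore give
\[
\cN_\eps(u^{(k+1)})-\cN_\eps(u^{(k)})-\eps^k\,\LL(W^k+\eps V^k)\in\eps^{k+1}\cP .
\]
In the same way the boundary residual changes by $\eps^kB_0(W^k+\eps V^k)$, modulo $\eps^{k+1}\cP_b$. This proves \eqref{induct} for $k+1$.

Define $u^k_\eps=V^{k-1}+W^k$ for $k\ge1$. Its profiles do not depend on $\eps$, and
\begin{equation}\label{trunc}
u^{(k)}-\sum_{j=0}^{J-1}\eps^ju^j_\eps\in\eps^J\cP\qquad(k\ge J).
\end{equation}

\textbf{3. Justification.} Use the fields $D$ of case (I), and let $k\ge J+\kappa$. The function $u^a=u^{(k)}$ is in $H^\infty$ and satisfies \eqref{K}, and $\rho\le C_k\eps^k$ by \eqref{induct}. For $\eps$ smaller than some $\eps_J$, Theorem \ref{stability} gives a solution with
\[
|u_\eps-u^{(k)}|_*\le C_k\,\eps^{k-\kappa}\le C_k\,\eps^J .
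\]
By uniqueness this solution does not depend on $k$. Together with \eqref{trunc}, this is the stated estimate for $\eps\le\eps_J$. Take $\eps_0=\eps_1$. Then $|u_\eps|_*$ is bounded for $\eps\le\eps_0$, so the estimate extends to $\eps_J\le\eps\le\eps_0$ after enlarging $C_J$. \qed

\appendix
\section{Classical estimates}

The following theorem is due to Kreiss \cite{K} for strictly hyperbolic systems with smooth coefficients. See \cite{M2} for constant multiplicities, and \cite{M3} and \cite[Chapter 9]{BS} for Lipschitz coefficients, localization in time and regularity.

\begin{theo}\label{kreiss}
Under Assumption \ref{structure} there is $\delta>0$ with the following property. Let $v(x)$ and $\BB(x')$ be Lipschitz functions on $\Omega_T$ and $b\Omega_T$, with Lipschitz constants at most $K$, and with $|v|\le\delta$ and $|\BB-B_0|\le\delta$. Let $e(x)$ be a matrix with $|e|\le K$, and set
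\[
\mathcal T=\partial_d+\sum_{j<d}\tA_j(x,v(x))\partial_j+e(x).
\]
There are $C$ and $\gamma_0\ge1$, depending only on $K$ and the system, such that
\begin{multline*}
\gamma\|e^{-\gamma t}w\|^2_{L^2(\Omega_T)}+\|e^{-\gamma t}w|_{x_d=0}\|^2_{L^2(b\Omega_T)}\\
\le C\Big(\gamma^{-1}\|e^{-\gamma t}\mathcal Tw\|^2_{L^2(\Omega_T)}+\|e^{-\gamma t}\BB w|_{x_d=0}\|^2_{L^2(b\Omega_T)}\Big)
\end{multline*}
for all $\gamma\ge\gamma_0$ and all $w\in H^1(\Omega_T)$ that vanish in $t<0$.

Suppose in addition that $v$ and $\BB-B_0$ are in $H^\infty$, and that all derivatives of $e$ are bounded. If $h\in H^\infty(\Omega_T)$ and $g\in H^\infty(b\Omega_T)$ vanish in $t<0$, then the problem $\mathcal Tw=h$, $\BB w|_{x_d=0}=g$ has a unique solution $w\in H^\infty(\Omega_T)$ that vanishes in $t<0$.
\end{theo}

We also use the inequalities of Sobolev and Moser, see for instance \cite[Appendix C]{BS}. All half-spaces are isometric, so the constants below do not depend on $\Pi$.

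\begin{lem}\label{moser}
Let $\Pi\subset\R^d$ be a half-space, and let $k\le s$ and $|\alpha|\le s$. Norms are taken on $\Pi$ unless indicated.

(a) For $y\in\Pi$, $|h(y)|\le C\|h\|_{H^{s_0}(\Pi\cap\{|\cdot\,-y|<1\})}$.

(b) One has
\begin{align*}
\|ab\|_{H^k}&\le C\big(\|a\|_\infty\|b\|_{H^k}+\|b\|_\infty\|a\|_{H^k}\big),\\
\|[\partial^\alpha,a]b\|_{L^2}&\le C\big(\|\nabla a\|_\infty\|b\|_{H^{s-1}}+\|b\|_\infty\|a\|_{H^s}\big).
\end{align*}

(c) Let $m(y,0)=0$, and let the derivatives $\partial_y^\alpha\partial_z^{\alpha'}m(y,z)$ be bounded for $|\alpha|\le s$ and $|z|\le1$. If $\|z\|_\infty\le1$, then $\|m(\cdot,z)\|_{H^k}\le C\|z\|_{H^k}$ and $\|m(\cdot,z)\|_{W^{1,\infty}}\le C\|z\|_{W^{1,\infty}}$.
\end{lem}

Each inequality in (b) and (c) is unchanged when Lebesgue measure is multiplied by a constant. This is why they hold for the fields $D$ with no loss in $\eps$.

\end{document}
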